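\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Pres}[2]{\big\langle #1\;\big\vert\;#2\big\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\defic}{def}
\DeclareMathOperator{\adef}{adef}

\begin{document}
\title[Efficient presentations from maximal trees]{Efficient presentations of
subgroups of right-angled Artin groups from maximal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Gamma_n$ be the kernel of the map to $\Z/n$ that sends every standard
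  generator of a right-angled Artin group to $1$. Bridson and Tweedale
  constructed efficient presentations of $\Gamma_n$ on minimal generating sets
  when the defining flag complex $\Sigma$ is connected and triangle-free. We
  give a short algebraic proof of their theorem, with all relations in closed
  form. It rests on the fact that the Artin group of a maximal tree in
  $\Sigma$ is free-by-cyclic. For connected $\Sigma$ of any dimension, the
  method determines the abelianized deficiency of $\Gamma_n$ exactly, and it
  gives efficient presentations when $\Sigma$ is simply connected or a surface.
\end{abstract}
\maketitle

\section{Introduction}
\noindent A finite flag complex $\Sigma$ determines a right-angled Artin group
$G$, in which the vertices are generators and adjacent vertices commute.
Sending every vertex to $1$ defines a map $\pi:G\to\Z$, and M.~Bestvina and
N.~Brady~\cite{BB} discovered that the finiteness properties of $H=\ker\pi$
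mirror the topology of $\Sigma$. Afterwards W.~Dicks and I.~Leary~\cite{DL}
found presentations of $H$ by algebraic means, and Leary and
M.~Saadeto\u{g}lu~\cite{LS} computed its homology.

Between $H$ and $G$ lie the finite-index subgroups $\Gamma_n=\pi^{-1}(n\Z)$,
which M.~Bridson and M.~Tweedale~\cite{BT} studied with the relation gap
problem in mind. Their main theorem~\cite[Theorems~4.5 and~5.1]{BT} supplies
an explicit efficient presentation of $\Gamma_n$, on as few generators as
possible, for every connected triangle-free $\Sigma$ and every maximal tree in
it. Their proof, the only one we know of, rebuilds a classifying space for
$\Gamma_n$ by attaching one mapping torus for each new vertex. The bases of
these mapping tori are graphs whose ranks in general grow with $n$. For each
one, a free basis has to be chosen, expressed recursively in the earlier
generators, and followed under the monodromy.

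The purpose of this note is to show that this work can be avoided. If $\Sigma$
is a tree then $G$ is free-by-cyclic, and to present $\Gamma_n$ one just raises
an automorphism to the $n$th power. Each further edge adds one relator to $G$,
and hence adds $n$ conjugates of that relator to $\Gamma_n$. This is the whole
construction. No generators are introduced other than those of the final
presentation, and efficiency follows by counting cells.

Throughout, $\Sigma$ is a connected finite flag complex with $N\ge1$ vertices
and $E$ edges, and $n\ge1$. Choose any maximal tree $T\subset\Sigma$ and a root
vertex $z$. For a vertex $v\ne z$, let $\bar v$ be the next vertex on the path
in $T$ from $v$ to $z$. Our generators are
\[
\lambda=z^n\qquad\text{and}\qquad t_v=v\bar v^{-1}\quad(v\ne z).
\]
If $v=v_0,v_1,\ldots,v_r=z$ is the path in $T$ from $v$ to $z$, we write
\[
\theta_v(k)=t_{v_0}^k t_{v_1}^k\cdots t_{v_{r-1}}^k;
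\]
in particular $\theta_z(k)$ is the empty word. The terms deficiency and
efficiency are recalled in \S\ref{sec:invariants}.

\begin{letterthm}\label{th:main}
  The group $\Gamma_n$ is presented by the $N$ generators $\lambda$, $t_v$ and
  the relations
  \begin{align}
    [t_v,\theta_{\bar v}(n)\lambda]&=1 && (v\ne z),\label{eq:tree}\\
    \theta_u(k)\theta_v(k)^{-1}&=\big(\theta_u(1)\theta_v(1)^{-1}\big)^k
      && (2\le k\le n+1),\label{eq:edge}
  \end{align}
  where in \eqref{eq:edge} the pair $(u,v)$ runs over the edges of $\Sigma$
  outside $T$, each taken with one orientation. No set of fewer than $N$
  elements generates $\Gamma_n$. If $\Sigma$ is triangle-free, then this
  presentation has $N-1+n(1-\chi(\Sigma))$ relations and is efficient.
\end{letterthm}

This contains the theorem of Bridson and Tweedale, with their algorithm
replaced by a formula. We also recover its corollary, without appealing to the
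Bestvina--Brady theorem.

\begin{lettercor}\label{cor:graph}
  For triangle-free $\Sigma$ one has $\defic(\Gamma_n)=n(1-\chi(\Sigma))-1$.
  This tends to infinity with $n$ exactly when $H$ has no finite presentation.
\end{lettercor}

When $\Sigma$ has triangles, many of the relations \eqref{eq:edge} become
redundant, and it is easy to say which. Write $d(P)$ for the least size of a
generating set of a group $P$, and $\kappa(P)$ for its \emph{killing number},
the least size of a set with normal closure~$P$.

\begin{letterthm}\label{th:general}
  For $\Sigma$ of any dimension,
  \begin{align*}
    \adef(\Gamma_n)&=E-N+(n-1)\,d(H_1(\Sigma)),\\
    \adef(\Gamma_n)\le\defic(\Gamma_n)&\le E-N+(n-1)\,\kappa(\pi_1(\Sigma)).
  \end{align*}
  If $\kappa(\pi_1(\Sigma))=d(H_1(\Sigma))$, then $\Gamma_n$ has an efficient
  presentation on $N$ generators.
\end{letterthm}

The asymptotic results of~\cite[\S9]{BT}, obtained there with the help of a
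Mayer--Vietoris argument in the infinite cyclic cover, can be read off from
these formulae.

\begin{lettercor}\label{cor:general}
  \leavevmode
  \begin{enumerate}
  \item If $H_1(\Sigma)=0$, or equivalently $H$ has type $\mathrm{FP}_2$, then
    $\adef(\Gamma_n)=E-N$ for all $n$.
  \item If $\pi_1(\Sigma)=1$, or equivalently $H$ is finitely presented, then
    $\defic(\Gamma_n)=E-N$ for all $n$.
  \item If $H_1(\Sigma)\ne0$, then $\adef(\Gamma_n)$ and $\defic(\Gamma_n)$
    grow linearly in $n$. This is so whenever $\dim\Sigma\le2$ and
    $\chi(\Sigma)<1$.
  \end{enumerate}
\end{lettercor}

Several ingredients are borrowed. The generators and the relations
\eqref{eq:tree} are those of~\cite{BT}; S.~Papadima and A.~Suciu~\cite{PS} had
already used the edges of a maximal tree to generate $H$. The relations
\eqref{eq:edge} are a finite part of the Dicks--Leary presentation of $H$, and
the freeness of $H$ for a tree is a special case of~\cite[Theorem~1]{DL}.
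Conjugating relators by a transversal is one step of the Reidemeister--Schreier
method. Our treatment of triangles follows~\cite[Proposition~2]{DL}, our use of
perfect groups is in the spirit of J.~Howie~\cite{Howie}, and the chain complex
in \S\ref{sec:general} is the finite cyclic version
of~\cite[Proposition~6]{LS}. We prove what we need of each.

Sections~\ref{sec:background} and~\ref{sec:invariants} contain standard
background. Theorem~\ref{th:main} and Corollary~\ref{cor:graph} are proved in
\S\ref{sec:main}, and a reader who wants only the triangle-free case can stop
there. In \S\ref{sec:triangles} we use $2$-simplices to discard relations, and
in \S\ref{sec:general} we prove Theorem~\ref{th:general} and
Corollary~\ref{cor:general}.

\section{Right-angled Artin groups and their kernels}\label{sec:background}
\subsection{A classifying space for $\Gamma_n$}
Index the factors of the torus $(S^1)^N$ by the vertices of $\Sigma$, and let
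$K$ be the union of the coordinate subtori indexed by simplices. It has one
vertex, and one cubical $(j+1)$-cell for each $j$-simplex of $\Sigma$, and its
fundamental group is $G$.

\begin{proposition}[Charney--Davis~\cite{CD}]\label{prop:aspherical}
  The complex $K$ is aspherical.
\end{proposition}

A short proof by induction on $N$, with no use of curvature, is given
in~\cite[Proposition~4]{LS}. It follows that the $n$-sheeted cover $K_n\to K$
with fundamental group $\Gamma_n$ satisfies $H_*(K_n)=H_*(\Gamma_n)$. We need
this only for lower bounds on the number of relations.

\subsection{Finiteness properties of $H$}
The next result is used only to justify the words `or equivalently' in
Corollary~\ref{cor:general}. Recall that $\Sigma$ is connected.

\begin{theorem}[Bestvina--Brady~\cite{BB}]\label{th:BB}
  The group $H$ has a finite presentation exactly when $\pi_1(\Sigma)=1$, and
  has type $\mathrm{FP}_2$ exactly when $H_1(\Sigma)=0$.
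\end{theorem}

\section{Deficiency and efficiency}\label{sec:invariants}
\noindent We keep the sign convention of~\cite{BT}. Let $\Gamma$ be finitely
presented, and consider all ways of writing $\Gamma=\Phi/R$ with $\Phi$ free of
finite rank $g$. The \emph{deficiency} $\defic(\Gamma)$ is the least value of
$r-g$ such that $R$ is the normal closure of $r$ elements. The
\emph{abelianized deficiency} $\adef(\Gamma)$ is the least value of $r-g$ such
that the \emph{relation module} $R/[R,R]$ is generated over $\Z\Gamma$ by $r$
elements. The following bound is standard
(see~\cite{Epstein} and~\cite[Lemma~2]{BTtorsion}).

\begin{lemma}\label{lem:hopf}
  $\defic(\Gamma)\ge\adef(\Gamma)\ge d(H_2(\Gamma))-\rk H_1(\Gamma)$.
\end{lemma}
\begin{proof}
  Normal generators of $R$ generate the relation module, and generators of the
  relation module generate the abelian group $R/[\Phi,R]$. Hopf's exact sequence
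  \[
  0\to H_2(\Gamma)\to R/[\Phi,R]\to\Z^g\to H_1(\Gamma)\to0
  \]
  shows that $R/[\Phi,R]\cong H_2(\Gamma)\oplus\Z^{g-\rk H_1(\Gamma)}$.
\end{proof}

A presentation with $g$ generators and $r$ relations is \emph{efficient} if
$r-g=d(H_2(\Gamma))-\rk H_1(\Gamma)$. In that case $\defic(\Gamma)=r-g$.

\section{Explicit presentations and the triangle-free case}\label{sec:main}
\subsection{An example}
Let $\Sigma$ be a hexagon with consecutive vertices $a_1,\ldots,a_6$, as
in~\cite[\S5.1]{BT}. Take $z=a_1$, let $T$ omit the edge $(a_6,a_1)$, and put
$t_i=a_ia_{i-1}^{-1}$. The presentation we are aiming for has generators
$\lambda,t_2,\ldots,t_6$ and relations
\begin{align*}
  [t_i,\,t_{i-1}^n\cdots t_2^n\lambda]&=1 && (2\le i\le6),\\
  t_6^kt_5^kt_4^kt_3^kt_2^k&=(t_6t_5t_4t_3t_2)^k && (2\le k\le n+1).
\end{align*}
The first line says that $t_i$ commutes with $a_{i-1}^n$; it can be read as
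prescribing how $\lambda$ conjugates the $t_i$. The second says that
$a_6^ka_1^{-k}=(a_6a_1^{-1})^k$, and records the missing edge. The proof has
one step for each line.

\subsection{The tree}
Let $G_T$ be the right-angled Artin group of $T$, and let $A_n\subset G_T$ be
the subgroup of elements whose exponent sum is divisible by $n$. We regard
$\lambda$ and the $t_v$ as elements of $G_T$. Since $v$ and $\bar v$ commute
there, $t_v^k=v^k\bar v^{-k}$, and so
\begin{equation}\label{eq:telescope}
  \theta_v(k)=v^kz^{-k}\quad\text{in }G_T.
\end{equation}

\begin{lemma}\label{lem:tree}
  The $t_v$ form a free basis of a subgroup $F$ with
  $G_T=F\rtimes\langle z\rangle$, and $A_n$ is presented by the generators
  $\lambda$, $t_v$ and the relations \eqref{eq:tree}.
\end{lemma}
\begin{proof}
  The free group on the vertices also has $z$ and the $t_v$ as a basis, the
  inverse substitution being $v=\theta_v(1)z$. The defining relation
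  $[v,\bar v]=1$ of $G_T$ is equivalent to $[t_v,\bar v]=1$, and therefore
  \[
  G_T=\Pres{z,\ t_v\ (v\ne z)}
  {zt_vz^{-1}=\theta_{\bar v}(1)^{-1}\,t_v\,\theta_{\bar v}(1)}.
  \]
  On the right, each $t_v$ is conjugated by a word in letters whose vertices
  are strictly nearer the root. Making these replacements one at a time,
  farthest vertices first, we see that the right-hand sides form a basis of
  the free group $F$ on the $t_v$. Thus the display is the usual presentation
  of a semidirect product $F\rtimes\langle z\rangle$.

  Consequently $A_n=F\rtimes\langle\lambda\rangle$. As $t_v$ commutes with
  $\bar v^n=\theta_{\bar v}(n)\lambda$, the action of $\lambda$ on $F$ is given
  by $\lambda t_v\lambda^{-1}=\theta_{\bar v}(n)^{-1}t_v\theta_{\bar v}(n)$.
  These are the relations \eqref{eq:tree}.
\end{proof}

\subsection{The remaining edges}
\begin{proposition}\label{prop:edges}
  The group $\Gamma_n$ is obtained from $A_n$ by imposing the relations
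  \eqref{eq:edge}.
\end{proposition}
\begin{proof}
  We have $G=G_T/M$ and $\Gamma_n=A_n/M$, where $M$ is the normal closure in
  $G_T$ of the commutators $[u,v]$ of the edges outside $T$. Fix such an edge,
  and define elements of $F$ by
  \[
  q_k=u^kv^{-k},\qquad y_i=u^iq_1u^{-i}=q_{i+1}q_i^{-1}.
  \]
  In any group $u$ commutes with $v$ if and only if it commutes with $uv^{-1}$,
  so we may replace the relator $[u,v]$ by $y_1y_0^{-1}$. Every element of $G_T$
  has the form $au^i$ with $a\in A_n$ and $0\le i<n$. Hence the
  $G_T$-conjugates of $y_1y_0^{-1}$ are precisely the $A_n$-conjugates of the
  elements $y_{i+1}y_i^{-1}$ with $0\le i<n$.

  The edge therefore imposes on $A_n$ the relations $y_0=y_1=\cdots=y_n$. These
  say that $q_{i+1}=q_1q_i$ for $1\le i\le n$, or equivalently that $q_k=q_1^k$
  for $2\le k\le n+1$. Finally, $q_k=\theta_u(k)\theta_v(k)^{-1}$ by
  \eqref{eq:telescope}.
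\end{proof}

\subsection{Counting generators and relations}
\begin{proof}[Proof of Theorem~\ref{th:main}]
  Lemma~\ref{lem:tree} and Proposition~\ref{prop:edges} give the presentation.
  The image of $\Gamma_n$ in $G/[G,G]\cong\Z^N$ has finite index, so is itself
  isomorphic to $\Z^N$; thus $N$ generators are necessary.

  Suppose that $\Sigma$ is triangle-free, and so a graph. It has
  $1-\chi(\Sigma)$ edges outside $T$, which gives the stated number of
  relations. The aspherical complex $K_n$ consists of $n$ vertices, $nN$ edges
  and $nE$ squares. Hence $H_2(\Gamma_n)$ is free abelian, and
  \[
  d(H_2(\Gamma_n))-\rk H_1(\Gamma_n)=\chi(K_n)-1=n(1-\chi(\Sigma))-1.
  \]
  The right-hand side is our number of relations minus $N$, so the presentation
  is efficient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
  The formula follows from efficiency. If $\Sigma$ is a tree, the deficiency is
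  constant and $H=F$ is free of finite rank. Otherwise $\chi(\Sigma)<1$ and the
  deficiency tends to infinity. In this case $H$ has no finite presentation,
  since one with $g$ generators and $r$ relations would give presentations of
  all the groups $\Gamma_n\cong H\rtimes\Z$ with $g+1$ generators and $r+g$
  relations.
\end{proof}

\section{Extension to higher dimensions: discarding relations}%
\label{sec:triangles}
\noindent From now on $\Sigma$ may have any dimension. Let $Q_n$ be the group
defined by the relations \eqref{eq:tree} and the cases $k=2$ of
\eqref{eq:edge}. Its presentation has $N$ generators and $E$ relations, one for
each edge. We shall see that, over $Q_n$, the other relations depend only on
homotopy classes of loops in $\Sigma$.

\subsection{The effect of a $2$-simplex}
For a directed edge $e=(u,v)$ of $\Sigma$, put
$x_e=uv^{-1}=\theta_u(1)\theta_v(1)^{-1}\in F$. For an edge path
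$c=e_1\cdots e_l$ we write, following~\cite{DL},
\[
c^{[k]}=x_{e_1}^k\cdots x_{e_l}^k\in F.
\]
Reversing $e$ inverts $x_e$, so $c\mapsto c^{[k]}$ defines a homomorphism
$\pi_1(\Sigma^{(1)},z)\to F$. Note that $c^{[1]}=1$ whenever $c$ is closed.

\begin{lemma}\label{lem:rho}
  For every $k$, the rule $c\mapsto c^{[k]}$ induces a homomorphism
  $\rho_k:\pi_1(\Sigma,z)\to Q_n$. The kernel of $Q_n\to\Gamma_n$ is the normal
  closure of the images of the $\rho_k$ with $3\le k\le n+1$.
\end{lemma}
\begin{proof}
  For $e=(u,v)$ outside $T$, let $\ell_e$ be the loop that runs in $T$ from $z$
  to $u$, crosses $e$, and returns in $T$ to $z$. Then
  $\ell_e^{[k]}=\theta_u(k)^{-1}x_e^k\theta_v(k)$, so \eqref{eq:edge} says that
  $\ell_e^{[k]}=1$. The $\ell_e$ generate $\pi_1(\Sigma^{(1)},z)$. For fixed
  $k$, the relations \eqref{eq:edge} therefore say that $c^{[k]}=1$ for all
  loops $c$ at $z$, and hence, after conjugating, for all closed edge paths.

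  If $efg$ is the boundary of a $2$-simplex, it follows that
  $x_ex_fx_g=x_e^2x_f^2x_g^2=1$ in $Q_n$. Then $x_e^2x_f^2=(x_ex_f)^2$, so $x_e$
  and $x_f$ commute, and $x_e^kx_f^kx_g^k=1$ for all $k$. Thus $\rho_k$ is well
  defined. The description of the kernel now follows from
  Theorem~\ref{th:main} and the previous paragraph.
\end{proof}

\subsection{Smaller presentations and relation modules}
Let $\Phi$ be the free group on $\lambda$ and the $t_v$, and write
$\Gamma_n=\Phi/R$.

\begin{proposition}\label{prop:small}
  Let $c_1,\ldots,c_m$ be edge loops at $z$. Consider the $E+(n-1)m$ elements of
  $R$ given by the relators of $Q_n$ and the words $c_j^{[k]}$, for
  $1\le j\le m$ and $3\le k\le n+1$.
  \begin{enumerate}
  \item If the $c_j$ normally generate $\pi_1(\Sigma)$, these elements normally
    generate $R$.
  \item If the $c_j$ generate $H_1(\Sigma)$, these elements generate the
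    relation module $R/[R,R]$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $S$ be their normal closure in $\Phi$, and let $P$ be the quotient of
  $\pi_1(\Sigma)$ by the normal closure of the $c_j$. For $3\le k\le n+1$, the
  composite of $\rho_k$ with $Q_n\to\Phi/S$ factors through $P$. By
  Lemma~\ref{lem:rho}, then, $R/S$ is generated by subgroups that are quotients
  of $P$. In case~(1) $P$ is trivial, so $R=S$. In case~(2) $P$ is perfect, so
  $R/S$ is perfect and $R=S[R,R]$.
\end{proof}

\begin{remark}
  The loops $c_j$ are part of the input. We do not claim that a smallest
  normally generating set can be found algorithmically, so there is no conflict
  with the undecidability result~\cite[Theorem~6.2]{BT}.
\end{remark}

\section{Proof of Theorem~\ref{th:general}}\label{sec:general}
\subsection{A rank calculation}
\begin{proposition}\label{prop:homology}
  We have $H_1(\Gamma_n)\cong\Z^N$ and
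  $d(H_2(\Gamma_n))=E+(n-1)\,d(H_1(\Sigma))$.
\end{proposition}
\begin{proof}
  The first assertion holds because $\Gamma_n$ has $N$ generators and maps onto
  $\Z^N$. By universal coefficients, it gives
  $H_2(\Gamma_n)\otimes\Fp\cong H_2(K_n;\Fp)$ for each prime~$p$.

  The vertices of $K_n$ are indexed by $\Z/n$, and every edge runs from some $i$
  to $i+1$. A simplex $\sigma=(v_0,\ldots,v_r)$ gives one $(r+1)$-cube
  $(i,\sigma)$ with initial corner at each vertex $i$. The two faces of this
  cube transverse to the direction $v_j$ are $(i,\sigma\setminus v_j)$ and
  $(i+1,\sigma\setminus v_j)$, so its boundary is
  \[
  \sum_{j=0}^r(-1)^j\big((i+1,\sigma\setminus v_j)-(i,\sigma\setminus v_j)\big).
  \]
  In other words $C_{r+1}(K_n;\Fp)=\Fp^n\otimes C_r(\Sigma;\Fp)$, with
  differential $(s-1)\otimes\partial_r$, where $s$ permutes the coordinates of
  $\Fp^n$ cyclically and $\partial_r$ is the simplicial boundary map. The kernel
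  of $s-1$ consists of the constant vectors, so $s-1$ has rank $n-1$. Since
  ranks multiply under tensor product,
  \begin{align*}
    \dim H_2(K_n;\Fp)&=nE-(n-1)(\rk\partial_1+\rk\partial_2)\\
    &=E+(n-1)\dim\big(H_1(\Sigma)\otimes\Fp\big).
  \end{align*}
  Now maximize over $p$, using the fact that $d(B)=\max_p\dim(B\otimes\Fp)$ for
  every finitely generated abelian group $B$.
\end{proof}

\subsection{Comparing the bounds}
\begin{proof}[Proof of Theorem~\ref{th:general}]
  Lemma~\ref{lem:hopf} and Proposition~\ref{prop:homology} give
  \[
  \defic(\Gamma_n)\ge\adef(\Gamma_n)\ge d(H_2(\Gamma_n))-\rk H_1(\Gamma_n)
  =E-N+(n-1)\,d(H_1(\Sigma)).
  \]
  The upper bounds are Proposition~\ref{prop:small}, with
  $m=\kappa(\pi_1(\Sigma))$ in~(1) and $m=d(H_1(\Sigma))$ in~(2). When these two
  numbers agree, the presentation from~(1) attains the displayed bound and so
  is efficient.
\end{proof}

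\begin{proof}[Proof of Corollary~\ref{cor:general}]
  Combine Theorems~\ref{th:general} and~\ref{th:BB}. For the last assertion,
  note that a connected complex of dimension at most $2$ with $H_1(\Sigma)=0$
  has $\chi(\Sigma)=1+\rk H_2(\Sigma)\ge1$.
\end{proof}

\begin{example}
  The fundamental group of a compact connected surface $\Sigma$ can be generated
  by $d(H_1(\Sigma))$ elements. So for every flag triangulation of such a
  surface, $\Gamma_n$ has an efficient presentation on $N$ generators
  (compare~\cite[\S8.2]{BT}). For the projective plane,
  $\defic(\Gamma_n)=E-N+n-1$. For a barycentrically subdivided triangle,
  $\defic(\Gamma_n)=12-7=5$, so the upper bound in~\cite[\S7.2]{BT} is sharp.
\end{example}

\begin{remark}
  Bridson and Tweedale conjecture that $\defic(\Gamma_n)\to\infty$ whenever
  $\pi_1(\Sigma)\ne1$ \cite[Conjecture~6.1]{BT}. Like theirs, our arguments do
  not decide this when $\pi_1(\Sigma)$ is non-trivial and perfect, which is the
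  case that would produce relation gaps. Presentations with a relation gap have
  recently been found among virtually free groups by L.~Bartholdi, Bridson,
  R.~Mikhailov and J.~Nicholson~\cite{BBMN}.
\end{remark}

\end{document}
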